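\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{topsep=4pt,itemsep=2pt,parsep=0pt,leftmargin=2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\renewcommand{\AA}{\mathbf A}
\newcommand{\CC}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Mat}{\operatorname{Mat}}

\title[Motions and elliptic resolutions]{Birational motions and elliptic resolutions\\ of determinantal quartic threefolds}
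\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dvorsky, Kaliman, and Zaidenberg proved that three resolutions of a general diagonal determinantal quartic threefold are irrational and algebraically elliptic. We give a short proof which uses no computer calculation and works on an explicit open set of parameters.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Gromov ellipticity beyond rational varieties}
All varieties are complex and irreducible. A \emph{spray} on a smooth variety $Y$ is a morphism $E\to Y$, defined on an algebraic vector bundle $E$ over $Y$, that restricts to the identity on the zero section. Following Gromov \cite{Gro}, one calls $Y$ \emph{algebraically elliptic} if it has a spray whose restriction to each fiber of $E$ is a submersion at the origin.

Such a variety is unirational. In the opposite direction, ellipticity holds for complete uniformly rational varieties by Arzhantsev--Kaliman--Zaidenberg \cite{AKZ}, and for all smooth projective rational varieties by Banecki \cite{Ban}. The first irrational projective examples were the smooth cubic threefolds \cite{KZcubic}. Further ones include quartic double solids \cite{DKZdouble} and very general Verra and Gushel--Mukai fourfolds \cite{Zai}.

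Dvorsky, Kaliman, and Zaidenberg \cite{DKZ} added to this list the resolutions of certain quartic threefolds with sixteen nodes. They build sprays from nodal rational curves and transport them by birational involutions. The curves have to miss the indeterminacy loci of the involutions. Arranging this takes an approximation theorem for sections, the interpolation of reflections on a conic bundle, a second, global construction for the small resolutions, and computer verifications. Here we prove their theorem by an argument in which no indeterminacy locus has to be located.

\subsection{The quartics and the main theorem}
Let
\[
 \mathcal A=\{C=(C_0,\ldots,C_4)\in\Mat_2(\CC)^5: C_0+\cdots+C_4=0\}\simeq\AA^{16}.
\]
(In \cite{DKZ} the $C_i$ are written as the columns of a $4\times5$ matrix.) For $C\in\mathcal A$ put
\[
 M(x)=\sum_{i=0}^4x_i^2C_i,\qquad X=\{\det M(x)=0\}\subset\PP^4 .
\]
The matrix $M$ vanishes on the set $\Sigma$ of sixteen points $[\pm1:\pm1:\pm1:\pm1:1]$. Throughout, $r$ denotes a nonzero column and $l$ a nonzero row of length two, as well as the corresponding points of $\PP^1$. We consider $Z=\Bl_\Sigma X$ and the subschemes
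\[
 X_R=\{(x,r):M(x)r=0\},\qquad X_L=\{(x,l):lM(x)=0\}
\]
of $\PP^4\times\PP^1$. Let $N$ be the Gram matrix of $C_0,\ldots,C_4$ for the nondegenerate quadratic form $\det$ on $\Mat_2(\CC)$, so that $\det(\sum z_iC_i)=z^TNz$. Define $\mathcal U_0\subset\mathcal A$ by two conditions:
\begin{enumerate}[label=(\roman*)]
\item all principal minors of $N$ of order at most four are nonzero;
\item $\det(C_i+C_j)\ne0$ for $i\ne j$.
\end{enumerate}

\begin{theorem}[{cf.\ \cite[Theorem~1.1]{DKZ}}]\label{thm:main}
The set $\mathcal U_0$ is Zariski open and dense in $\mathcal A$. For each $C\in\mathcal U_0$:
\begin{enumerate}
\item $X$ has an ordinary double point at each point of $\Sigma$ and is smooth elsewhere;
\item $X_R$, $X_L$, and $Z$ are smooth projective threefolds, the first two are small resolutions of $X$, and none of $X$, $X_R$, $X_L$, $Z$ is rational;
\item $X_R$, $X_L$, and $Z$ are algebraically elliptic.
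\end{enumerate}
\end{theorem}

Section~\ref{sec:geometry} contains the proofs of (1) and (2). For (3), we call a point \emph{movable} if a rationally parametrized family of birational maps, which are local isomorphisms at that point, carries it to a general point. In Section~\ref{sec:sprays} we show that a smooth complete variety is elliptic if all its points are movable. A local spray takes values in the whole variety, whereas movability depends only on a Zariski neighborhood of the point. It can therefore be checked on any birational model containing such a neighborhood, and this is the source of the simplification.

The models we use are two fibrations in cubic surfaces, obtained by projecting from a node. In Section~\ref{sec:fibers} we move a point along a fiber of one of them and then along the fibers of the other. In Section~\ref{sec:conclusion} we check that this accounts for every point of the three resolutions.

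Several ingredients are borrowed. The proof of our ellipticity criterion is the moving-involution argument of \cite[Section~4]{KZcubic} and \cite[Proposition~2.3]{DKZdouble}, applied to a class of families that is closed under composition and change of model. Using two fibrations in succession also occurs in \cite[Sections~2 and~4]{Zai}, where sprays are transported along quadrics. The two del Pezzo fibrations, the passage to cubic surfaces, and the involution centered at a node all appear in \cite{DKZ}. The nonrationality argument is Cheltsov's \cite{Che}, as adapted in \cite{DKZ}. We use no statement of \cite{DKZ} without proof. Beyond textbook facts, we rely only on Alexeev's nonrationality criterion and on the localization principle for sprays, both stated below.

\medskip
\noindent{\bf AI disclosure.} This note was written by Claude, an AI system.

\section{The quartics and their del Pezzo fibrations}\label{sec:geometry}

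\subsection{Singularities and fibers}
Each inequality in (i) and (ii) involves at most four of the matrices $C_i$. Any four of them can be prescribed freely, and the inequality holds when they form an orthonormal basis for $\det$. Thus $\mathcal U_0$ is a finite intersection of nonempty open subsets of $\AA^{16}$, and is open and dense.

From now on $C\in\mathcal U_0$ is fixed. Transposing all $C_i$ preserves (i), (ii), and $X$, and exchanges $X_R$ with $X_L$. So every statement about the right construction has a left counterpart.

\begin{lemma}\label{lem:linear}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Any four of the $C_i$ form a basis of $\Mat_2(\CC)$, and $\ker N$ is spanned by $(1,\ldots,1)$.
\item The sum $\sum_{i\in I}C_i$ is invertible for every nonempty proper subset $I\subset\{0,\ldots,4\}$.
\item For any $l$ and $r$, at most two of the five numbers $lC_ir$ are zero.
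\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the minors of order four and the relation $\sum C_i=0$. The same relation reduces (b) to $|I|\le2$, where it is contained in (i) and (ii). For (c), consider the three-dimensional space $\{A:lAr=0\}$. After changes of bases it is $\{A_{11}=0\}$, on which $\det A=-A_{12}A_{21}$ is degenerate. Any three of its elements thus have zero Gram determinant, and (i) applies.
\end{proof}

\begin{notation}
We put $X^\circ=X\setminus\Sigma$. The fibers of $X_R\to\PP^1$ and $X_L\to\PP^1$ are identified with
\[
 S_r=\{M(x)r=0\}\subset X,\qquad S'_l=\{lM(x)=0\}\subset X.
\]
Let $\Gamma$ be the set of points of $X$ with at most two nonzero coordinates. Since $\det C_i\ne0$, no coordinate point $e_i$ lies on $X$. Hence $\Gamma$ is finite, and each of its points has exactly two nonzero coordinates.
\end{notation}

We shall repeatedly use the following fact. For a $2\times2$ matrix $A$ of regular functions, the projection $\{Ar=0\}\to\{\det A=0\}$ is an isomorphism of schemes over the open set $\{A\ne0\}$. Its inverse is given by the kernel of $A$.

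\begin{proposition}\label{prop:geometry}
The singular points of $X$ are the points of $\Sigma$, and they are ordinary double points. The schemes $X_R$, $X_L$, $Z$ are projective resolutions of $X$, isomorphic to $X$ over $X^\circ$, and the first two are small. Each $S_r$ is an integral normal del Pezzo surface of degree four, smooth outside $\Gamma$.
\end{proposition}
\begin{proof}
Put $z=(x_0^2,\ldots,x_4^2)^T$. The partial derivatives of $\det M$ are $4x_i(Nz)_i$. If they all vanish, the principal submatrix of $N$ indexed by the support of $x$ is singular. By (i), this support is $\{0,\ldots,4\}$. Then $z\in\ker N$, so $x\in\Sigma$. In particular the hypersurface $X\subset\PP^4$ is integral.

In the chart $x_4=1$ we have $M=\sum_{i<4}(x_i^2-1)C_i$. By Lemma~\ref{lem:linear}(a), $M$ vanishes only on $\Sigma$, and its four entries are local analytic coordinates at each point of $\Sigma$. There $X$ becomes the quadratic cone $\{\det A=0\}\subset\Mat_2(\CC)$, whose blow-up at the vertex is smooth. Likewise $X_R$ becomes $\{(A,r):Ar=0\}$, a vector bundle of rank two over $\PP^1$ whose zero section is the fiber over the vertex. Over $X^\circ$, where $M\ne0$, the projection $X_R\to X$ is an isomorphism. This proves the first two assertions.

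The Jacobian matrix of $M(x)r$ has columns $2x_iC_ir$. If its rank is less than two at $x\in S_r$, there is an $l$ with $x_i\,lC_ir=0$ for all $i$, and $x\in\Gamma$ by Lemma~\ref{lem:linear}(c). So $S_r$ is a complete intersection of two quadrics with finitely many singular points. It is therefore connected and normal, hence integral, and $\omega_{S_r}=\OO_{S_r}(-1)$.
\end{proof}

\subsection{Nonrationality}
Alexeev's criterion \cite[Theorem~2]{Ale} reads as follows; see also \cite[Sections~1--2]{Shr}. \emph{Let $Y$ be a smooth projective threefold of Picard number two, fibered over $\PP^1$ in normal del Pezzo surfaces of degree four. If the topological Euler characteristic of $Y$ is not $0$, $-4$, or $-8$, then $Y$ is not rational.}

\begin{corollary}\label{cor:nonrational}
None of the birationally equivalent threefolds $X$, $X_R$, $X_L$, $Z$ is rational.
\end{corollary}
\begin{proof}
The ample divisors $\{lM(x)r=0\}\subset\PP^4\times\PP^1$ form a pencil whose base scheme $X_R$ is smooth of codimension two. They are smooth along $X_R$, and a general one is smooth everywhere by Bertini's theorem. Two applications of the Lefschetz hyperplane theorem show that $X_R$ has Picard number two.

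Let $H_1,H_2$ be the pullbacks to $X_R$ of the hyperplane classes of $\PP^4$ and $\PP^1$. Then $H_2^2=0$, $H_1^3=H_1^2H_2=4$, and
\[
 c(T_{X_R})=\frac{(1+H_1)^5(1+H_2)^2}{(1+2H_1+H_2)^2}
 =\frac{(1+H_1)^5}{(1+2H_1)^2}+4H_1H_2\,\frac{(1+H_1)^5}{(1+2H_1)^3}.
\]
The Euler characteristic is $c_3=-2H_1^3-4H_1^2H_2=-24$, so the criterion applies to $X_R$.
\end{proof}

This proves assertions (1) and (2) of Theorem~\ref{thm:main}.

\section{From birational motions to local sprays}\label{sec:sprays}

\subsection{Motions and their traces}
\begin{definition}
A \emph{motion} $g$ from a variety $Y$ to a variety $Y'$ is an isomorphism of the form
\[
 (a,y)\longmapsto(a,g_a(y))
\]
from a dense open subset $D_g\subset\AA^m\times Y$ onto an open subset of $\AA^m\times Y'$, for some $m\ge0$. The \emph{trace} $g[y]$ of a point $y\in Y$ is the closure in $Y'$ of the set $\{g_a(y):(a,y)\in D_g\}$. The point $y$ is \emph{movable} if $g[y]=Y'$ for some motion $g$ from $Y$ to some $Y'$.
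\end{definition}

A trace is irreducible or empty. Isomorphisms between dense open subsets are the motions with $m=0$. If $h$ is a motion from $Y'$ to $Y''$ with parameter $a'\in\AA^{m'}$, then the maps $h_{a'}\circ g_a$ form a motion $hg$ with parameter $(a',a)$, and
\begin{equation}\label{eq:trace}
 h[y']\subset(hg)[y]\qquad\text{for every }y'\in g[y].
\end{equation}
Indeed, the points $(a',g_a(y))$ are dense in $\AA^{m'}\times g[y]$, and $(a',y')\mapsto h_{a'}(y')$ is continuous on the open set $D_h$. In particular, \emph{an isomorphism between open subsets of two varieties preserves movability.}

\subsection{The ellipticity criterion}
A \emph{local spray} at a point $y$ of a smooth variety $Y$ is a morphism $\sigma:U\times\AA^1\to Y$, with $U$ a Zariski neighborhood of $y$, such that $\sigma(x,0)=x$ on $U$. Its \emph{velocity} is $\partial_t\sigma(y,t)|_{t=0}\in T_yY$. The localization principle says: \emph{if for every $y\in Y$ the velocities of local sprays at $y$ span $T_yY$, then $Y$ is algebraically elliptic.} This is \cite[Lemma~2.5]{KZcubic}; it rests on \cite[3.5.B]{Gro} and \cite{KZsub}.

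\begin{proposition}\label{prop:criterion}
A smooth complete variety $Y$ all of whose points are movable is algebraically elliptic.
\end{proposition}
\begin{proof}
Fix $y\in Y$ and a motion $g$ with $g[y]=Y'$. Shrinking $Y'$, we may assume it is smooth. Since $Y$ is complete, the indeterminacy locus $I$ of
\[
 \psi:\PP^m\times Y'\dashrightarrow Y,\qquad \psi(a,y')=g_a^{-1}(y'),
\]
has codimension at least two. For general $y'\in Y'$, its fiber $I_{y'}\subset\PP^m$ thus has codimension at least two as well. The map $e:a\mapsto g_a(y)$ is dominant. So we can choose $a$, with $(a,y)\in D_g$, such that $de_a$ is surjective and $y'=e(a)$ is general in this sense.

The map $\psi$ is regular at $(a,y')$. Differentiating the identity $\psi(\,\cdot\,,e(\,\cdot\,))=y$ at $a$ gives
\[
 \partial_1\psi=-\partial_2\psi\circ de_a\qquad\text{at }(a,y').
\]
Here $\partial_2\psi$ is the differential of the local isomorphism $g_a^{-1}$. Hence $\partial_1\psi:\CC^m\to T_yY$ is surjective.

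A general projective line through $a$ misses $I_{y'}$. Take such lines $\ell_1,\ldots,\ell_m$ whose direction vectors $v_1,\ldots,v_m$ form a basis of $\CC^m$. As $\ell_i$ is complete, the projection of $I\cap(\ell_i\times Y')$ to $Y'$ is closed, and it does not contain $y'$. So $\psi$ is regular at all points of $\ell_i\times U'$, for all $i$ and some neighborhood $U'$ of $y'$. With $U=g_a^{-1}(U')$, the morphisms
\[
 \sigma_i:U\times\AA^1\to Y,\qquad \sigma_i(x,t)=\psi\bigl(a+tv_i,\,g_a(x)\bigr),
\]
are local sprays at $y$. Their velocities $\partial_1\psi(v_i)$ span $T_yY$, and the localization principle applies.
\end{proof}

\section{Motions along the two fibrations}\label{sec:fibers}

\subsection{Cubic surfaces containing a line}
The next lemma carries out two classical constructions in a family: the unirational parametrization of a cubic containing a line (cf.\ \cite[Appendix~B]{CG}) and the third-point involution (see \cite{Man}).

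\begin{lemma}\label{lem:cubic}
Let $F_0,F_1$ be quadratic forms in $u_0,\ldots,u_3$ with coefficients polynomial in $b\in\AA^1$. Put
\[
 F=u_0F_1-u_1F_0,\qquad V=\{F=0\}\subset\PP^3\times\AA^1,\qquad \Lambda=\{u_0=u_1=0\}\subset\PP^3 .
\]
Assume that for every $b$:
\begin{enumerate}
\item the fiber $V_b$ is an integral cubic surface;
\item a general plane through $\Lambda$ meets $V_b$ in $\Lambda$ and a smooth conic;
\item the restrictions of $F_0$ and $F_1$ to $\Lambda$ are linearly independent.
\end{enumerate}
Then there is a motion $g$ from $V$ to $V$ such that $g[u]=V_b$ for every $b$ and every smooth point $u$ of $V_b$.
\end{lemma}
\begin{proof}
\emph{The centers.} For $a=(\alpha,\beta)\in\AA^2$ set
\[
 z=(0,0,1,\alpha),\qquad w=(F_0(z),F_1(z),0,\beta),\qquad G=F_0(z)F_1-F_1(z)F_0 .
\]
The quadratic form $G$ vanishes at $z$, and
\[
 F(\mu z+\lambda w)=\lambda\,G(\mu z+\lambda w)=\lambda^2\bigl(\mu\,dG_z(w)+\lambda\,G(w)\bigr).
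\]
Hence the vector $q(a,b)=G(w)z-dG_z(w)w$, which is polynomial in $(a,b)$, satisfies $F(q)=0$.

We claim that for each fixed $b$ the points $[q(a,b)]$ are dense in $V_b$. By (3), the plane $F_1(z)u_0=F_0(z)u_1$ through $\Lambda$ varies with $\alpha$. Its residual conic is cut out by $G$ and passes through $z$. For general $\alpha$ this conic is smooth by (2), and $[q]$ is its second intersection with the line $zw$. As $\beta$ varies, this line runs through all lines of the plane through $z$ except $\Lambda$. So the closure of the set of points $[q(a,b)]$ contains infinitely many conics, and the claim follows from (1).

\emph{The involutions.} For vectors $u,q$ in the affine cone over $V_b$ we have
\[
 F(\mu u+\lambda q)=\mu\lambda\bigl(\mu\,dF_u(q)+\lambda\,dF_q(u)\bigr).
\]
Thus $u$ and $q$ span a line meeting $V_b$ in exactly three distinct points if and only if
\begin{equation}\label{eq:three}
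 dF_u(q)\,dF_q(u)\ne0.
\end{equation}
The third point is then $u*q=[dF_q(u)u-dF_u(q)q]$. Let $D_g\subset\AA^2\times V$ be the open set where \eqref{eq:three} holds for $q=q(a,b)$, and put $g_a(u)=u*q(a,b)$. This exchanges two of the three points on the line. It is therefore a regular involution of $D_g$ over $\AA^2$.

Fix a smooth point $u$ of $V_b$. The linear form $q\mapsto dF_u(q)$ is nonzero. So is the quadratic form $q\mapsto dF_q(u)$, whose differential at $u$ is $2\,dF_u$. Neither can vanish on an integral cubic, so \eqref{eq:three} defines a dense open set of points $q\in V_b$, and $q\mapsto u*q$ is an involution of this set. By the claim, the points $u*q(a,b)$ are dense in $V_b$. Thus $g$ is a motion with $g[u]=V_b$.
\end{proof}

\subsection{Projecting from a node}\label{ss:projection}
Let $p=(1,1,1,1,1)$ and $J(y)=2\sum y_iC_i$. For all $y\in\CC^5$,
\begin{equation}\label{eq:line}
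 M(sp+ty)=t\bigl(sJ(y)+tM(y)\bigr).
\end{equation}
We project from $p$ to $\PP^3=\{y_4=0\}$. By Lemma~\ref{lem:linear}(a), $J$ maps $\CC^4=\{y_4=0\}$ isomorphically onto $\Mat_2(\CC)$.

The blow-up $\Bl_p\PP^4$ is a $\PP^1$-bundle over $\PP^3$. Given a representative $y$ of a point of $\PP^3$, the fiber over it has coordinates $[s:t]$, and the point $(y;s,t)$ lies over $[sp+ty]\in\PP^4$. The exceptional divisor is $\{t=0\}$. By \eqref{eq:line},
\[
 \Bl_pX=\{\det\widetilde M=0\},\qquad\text{where }\ \widetilde M=sJ(y)+tM(y).
\]
The matrix $\widetilde M$ vanishes exactly at the other fifteen nodes. Their complement $Z_p$ is the smooth locus of $\Bl_pX$. It is also the open subset of $Z$ lying over $X^\circ\cup\{p\}$. Now consider
\[
 \widetilde X_R=\{\widetilde Mr=0\}\subset\Bl_p\PP^4\times\PP^1 .
\]
This is a smooth threefold, since it is covered by the two open subsets
\begin{equation}\label{eq:charts}
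 \{\widetilde M\ne0\}\simeq Z_p,\qquad \{t\ne0\}\simeq X_R\setminus(\{p\}\times\PP^1),
\end{equation}
whose intersection is $X^\circ$. Its fiber $\widetilde S_r$ over $r$ consists of $S_r\setminus\{p\}$ and the line $\{t=0,\ J(y)r=0\}$. Along this line $\widetilde S_r$ is a smooth surface, because the two entries of $J(y)r$ are independent linear forms. So $\widetilde S_r$ is integral, and smooth outside $\Gamma$.

The equation $\widetilde Mr=0$ is a linear system for $(s,t)$, with the $2\times2$ matrix
\[
 K(y,r)=\bigl(J(y)r\ \big|\ M(y)r\bigr).
\]
Consequently the projection
\begin{equation}\label{eq:cubicmodel}
 \widetilde X_R\longrightarrow V=\{\det K(y,r)=0\}\subset\PP^3\times\PP^1
\end{equation}
is an isomorphism over $\{K\ne0\}$.

\begin{notation}
Let $\Omega_R$ be the open subset of $\widetilde X_R\setminus\Gamma$ where $J(y)r$ and $M(y)r$ are not both zero. We define $\Omega_L\subset\widetilde X_L$ in the same way, using $lJ(y)$ and $lM(y)$.
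\end{notation}

\begin{lemma}\label{lem:sweep}
For every $\xi\in\Omega_R$ there is a motion $g$ from $\widetilde X_R$ to $X$ such that, for all $\eta$ in a neighborhood of $\xi$, we have $g[\eta]=S_{r(\eta)}$. Here $r(\eta)$ is the image of $\eta$ in $\PP^1$.
\end{lemma}
\begin{proof}
Restrict $V$ to one of the charts $r=(1,b)^T$, $r=(b,1)^T$ that contains $r(\xi)$. As coordinates on $\PP^3$ take $(u_0,u_1)^T=J(y)r$ together with the second, respectively first, column of $J(y)$. With $(F_0,F_1)^T=M(y)r$, the family $V$ has the form considered in Lemma~\ref{lem:cubic}, and $\Lambda=\{J(y)r=0\}$. We check the three hypotheses for a given $r$, using the quadratic forms
\[
 Q_l(x)=lM(x)r=\sum_{i=0}^4(lC_ir)\,x_i^2,\qquad Q_l(sp+y)=s\,lJ(y)r+lM(y)r .
\]

(1) By \eqref{eq:cubicmodel}, the scheme $V_r\setminus\Lambda$ is isomorphic to an open subset of the integral surface $\widetilde S_r$. So $V_r$ is an integral cubic surface.

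(2) The residual conic in the plane $lJ(y)r=0$ has equation $lM(y)r=0$. This is the form induced by $Q_l$ on $p^\perp/\CC p$. Since all $C_ir$ are nonzero, $Q_l$ is nondegenerate for general $l$, and then so is the induced form.

(3) Suppose some $lM(y)r$ vanishes on $\Lambda$. Then $Q_l$ vanishes on the three-dimensional space $T=\{x\in\CC^5:J(x)r=0\}$, so it is degenerate. Being diagonal, it has some $e_i$ in its radical. But $e_i\notin T$, as $J(e_i)r=2C_ir\ne0$. Hence $Q_l$ vanishes on the hyperplane $T+\CC e_i$ and has rank at most two, contrary to Lemma~\ref{lem:linear}(c).

Thus Lemma~\ref{lem:cubic} applies. The map \eqref{eq:cubicmodel} identifies $\Omega_R$ with an open subset of $V$ consisting of smooth points of the fibers. The set $\Omega_R\cap X^\circ$ is open in both $V$ and $X$, and its fiber over any $r$ is dense in both $V_r$ and $S_r$. Using the first identification on the source and the second on the target, we obtain $g$ from the motion of Lemma~\ref{lem:cubic}.
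\end{proof}

\subsection{Combining the two motions}
\begin{proposition}\label{prop:movable}
All points of $\Omega_R$ and of $\Omega_L$ are movable.
\end{proposition}
\begin{proof}
By symmetry it suffices to treat $\xi\in\Omega_R$. Lemma~\ref{lem:sweep} gives a motion $g$ with $g[\xi]=S_r$, where $r=r(\xi)$. The quadric $\det J(y)=0$ does not contain the integral cubic $V_r$. So there is a point $x\in S_r\cap(X^\circ\setminus\Gamma)$ at which $J(y)$ is invertible, and this point belongs to $\Omega_L$.

The left version of Lemma~\ref{lem:sweep}, restricted to $X^\circ$, gives a motion $h$ from $X$ to $X$ such that $h[x']$ is the left surface through $x'$ for all $x'$ near $x$. In particular $x'\in h[x']$. By \eqref{eq:trace}, the irreducible closed set $(hg)[\xi]$ contains both $S_r$ and the left surface $S'_l$ through $x$. These surfaces are distinct, since their tangent planes $\{Jr=0\}$ and $\{lJ=0\}$ at $p$ are distinct. Therefore $(hg)[\xi]=X$.
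\end{proof}

\section{Ellipticity of the three resolutions}\label{sec:conclusion}
The sign changes of the coordinates preserve $M$. They act on $X_R$, $X_L$, and $Z$, and permute the nodes transitively.

\subsection{The blow-up of the nodes}
\begin{lemma}\label{lem:Z}
Every point of $Z$ is movable.
\end{lemma}
\begin{proof}
After a sign change the point lies in $Z_p$, which is an open subset of both $\widetilde X_R$ and $\widetilde X_L$ by \eqref{eq:charts}.

\emph{Points outside $\Gamma$.} Let $\xi=(y;s,t)\in Z_p\setminus\Gamma$, and let $r$ and $l$ span the right and left kernels of $\widetilde M(\xi)$. By Proposition~\ref{prop:movable}, it is enough to show that $\xi$ lies in $\Omega_R$ or in $\Omega_L$. If it lies in neither, then $J(y)$ and $M(y)$ belong to the one-dimensional space $\{A:Ar=0,\ lA=0\}$. As $J(y)\ne0$, we get $M(y)=cJ(y)$ for some $c\in\CC$. In the basis $C_0,\ldots,C_3$ this reads $y_i^2=2cy_i$. So the nonzero coordinates of $y$ are all equal, and $J(y)$ is a nonzero multiple of $\sum_{i\in I}C_i$ with $\varnothing\ne I\subset\{0,\ldots,3\}$. By Lemma~\ref{lem:linear}(b) it is invertible, which contradicts $J(y)r=0$.

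\emph{Points of $\Gamma$.} Let $x=x_ie_i+x_je_j\in\Gamma$. Then $x_ix_j\ne0$. Also $x_i\ne x_j$, because $M(x)$ is singular and $C_i+C_j$ is not. On the line through $p$ and $x$, formula \eqref{eq:line} gives
\[
 t^{-1}M(sp+tx)=x_i(2s+tx_i)\,C_i+x_j(2s+tx_j)\,C_j .
\]
The two coefficients are independent linear forms in $(s,t)$, and $\det$ is nondegenerate on the span of $C_i,C_j$ by (i). So $\det\widetilde M$ has two simple zeros on the corresponding fiber of $\Bl_p\PP^4\to\PP^3$. One is $x$, where $s=0$; call the other $x'$.

Over the open set where the discriminant of the binary form $\det\widetilde M$ is nonzero, $\Bl_pX\to\PP^3$ is a finite \'etale double cover. Its involution maps a neighborhood of $x$ isomorphically onto a neighborhood of $x'$. In particular $x'$ is a smooth point, so $x'\in Z_p$. Its image $[sp+tx]$ in $X$ has three coordinates equal to $s\ne0$, so $x'\notin\Gamma$. By the first case $x'$ is movable, and hence so is $x$.
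\end{proof}

\subsection{The small resolutions}
\begin{lemma}\label{lem:small}
Every point of $X_R$ and of $X_L$ is movable.
\end{lemma}
\begin{proof}
The open subset $X^\circ$ is shared with $Z$, so only points $(p',r)\in X_R$ with $p'\in\Sigma$ need attention. After a sign change, $p'=p-2e_0$. By \eqref{eq:charts} we may regard $(p',r)$ as a point of $\widetilde X_R$, with $y=e_0$. Since $p'\notin\Gamma$ and $J(e_0)r=2C_0r\ne0$, this point lies in $\Omega_R$, and Proposition~\ref{prop:movable} applies. The case of $X_L$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The density of $\mathcal U_0$ and assertions (1) and (2) were proved in Section~\ref{sec:geometry}. Assertion (3) follows from Lemmas~\ref{lem:Z} and~\ref{lem:small} and Proposition~\ref{prop:criterion}.
\end{proof}

\begin{remark}
One may choose the right resolution, the left resolution, or the blow-up independently at each node. Gluing along $X^\circ$ gives $3^{16}$ smooth complete varieties over $X$, not necessarily projective. Each is covered by open subsets of $X_R$, $X_L$, and $Z$, so each is algebraically elliptic by Proposition~\ref{prop:criterion}.
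\end{remark}

\end{document}
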